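# Limit sets of typical tuples for intermittent maps, and the Bruin–Oprocha conjecture on Li–Yorke tuples

Claude

*Autonomous unpublished manuscript*

**Abstract.** For full-branch interval maps with finitely many non-flat neutral fixed points, we determine the ω-limit set of Lebesgue almost every $d$-tuple by an explicit series test. The fixed points may have different strengths, and regular variation is not assumed. The test decides whether typical $d$-tuples are Li–Yorke and gives their exact separation constant. It sharpens the theorem of Bruin and Oprocha on Manneville–Pomeau maps and proves their conjecture for two neutral fixed points.

## 1. Introduction

Let $T:[0,1]\to[0,1]$ act coordinatewise on $[0,1]^d$. Write $\lambda_d$ for Lebesgue measure, $\lambda=\lambda_1$, and $\omega(x)$ for the set of accumulation points of $(T^nx)_{n\ge0}$. For $d\ge2$ put
$$\operatorname{sep}(x)=\limsup_{n\to\infty}\min_{i\ne j}|T^nx_i-T^nx_j|.$$
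The tuple $x$ is *proximal* if $\liminf_n\max_{i,j}|T^nx_i-T^nx_j|=0$. It is *Li–Yorke* if, in addition, $\operatorname{sep}(x)>0$.

### 1.1. Previous results

The Manneville–Pomeau map $T_\alpha$ equals $x+2^\alpha x^{1+\alpha}$ on $[0,\frac12)$ and $2x-1$ on $[\frac12,1]$. Following the work of Bruin and Jiménez López on pairs [4], Bruin and Oprocha [5, Theorem B] proved the following for $T_\alpha$.

* Almost every pair is Li–Yorke, with $\operatorname{sep}>1/3$.
* For $d\ge3$ and $\alpha\le\frac{d-1}{d-2}$, almost every $d$-tuple is Li–Yorke, with $\operatorname{sep}\ge\frac1{2(d-2)}$.
* For $d\ge3$ and $\alpha>\frac{d-1}{d-2}$, almost no $d$-tuple is Li–Yorke.

Their proof determines when the Cartesian powers of $T_\alpha$ are conservative and ergodic, using Gouëzel's renewal asymptotics [9].

They also consider the map $T_{\alpha,\beta}$ in which the right branch is replaced by $x-2^\beta(1-x)^{1+\beta}$. For $\alpha>\beta>1$ they expect the same behaviour as for $T_\alpha$. For $\alpha=\beta$ they expect typical triples to be Li–Yorke, and conjecture that for $d\ge4$ typical $d$-tuples are Li–Yorke exactly when $\alpha\le\frac{d-2}{d-3}$.

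Related work treats occupation times and empirical measures of one orbit when there are several neutral points [2, 6, 7], multiple recurrence [1], and intersections of renewal processes [3]. To my knowledge, [5, Theorem B] is still the best result on typical Li–Yorke tuples for intermittent maps, and the predictions above have remained open.

### 1.2. New results

We assume the following throughout.

* **(H1)** $[0,1]$ is a finite union of at least two closed intervals $I_a$, $a\in\mathcal A$, with disjoint interiors. The restriction of $T$ to the interior of $I_a$ extends to a $C^1$ diffeomorphism $T_a:I_a\to[0,1]$, with inverse $\psi_a$.
* **(H2)** For $a$ in a nonempty set $\mathcal N\subset\mathcal A$ there is $p_a\in I_a$ with $T_a(p_a)=p_a$ and $T_a'(p_a)=1$. In all other cases $|T_a'(x)|>1$. Put $P=\{p_a:a\in\mathcal N\}$.
* **(H3)** The branches are $C^2$ off $P$, and $|T_a''(x)|=O(\operatorname{dist}(x,P)^{\varepsilon-1})$ for some $\varepsilon\in(0,1]$.
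* **(H4)** For each $p\in P$,
$$1<\liminf_{x\to p}\frac{(x-p)(T'x-1)}{Tx-x}\le\limsup_{x\to p}\frac{(x-p)(T'x-1)}{Tx-x}<\infty .$$

All the maps $T_\alpha$ and $T_{\alpha,\beta}$ with $\alpha,\beta>0$ satisfy these conditions. Condition (H4) excludes infinitely flat fixed points, but it allows the order of tangency to oscillate.

For $a\in\mathcal N$ put
$$t_a(n)=\lambda(\psi_a^n[0,1]),\qquad t=\sum_{a\in\mathcal N}t_a,\qquad w(n)=\sum_{k=0}^nt(k),\qquad W_s=w(2^s).$$
Given $z\in[0,1]^d$, let $q_i(s)=2^st_a(2^s)/W_s\le1$ if $z_i=p_a$, and $q_i(s)=0$ if $z_i\notin P$. Let $\Phi(x)=x/(1+x)$. For $S\subset[d]=\{1,\dots,d\}$ define sequences $h_S$ by $h_\emptyset\equiv1$ and, for $S\ne\emptyset$,
$$h_S(0)=1,\qquad h_S(s)=\Phi\Big(2\Big(\frac{W_{s-1}}{W_s}\Big)^{|S|}h_S(s-1)+\sum_{i\in S}q_i(s)\,h_{S\setminus i}(s)\Big).\tag{1}$$

**Theorem 1.** *For every $d\ge1$ and $\lambda_d$-almost every $x$,*
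$$\omega(x)=\Omega_d:=\Big\{z\in[0,1]^d:\ \sum_{s\ge0}h_{[d]}(s)=\infty\Big\}.$$

Roughly, $h_S(s)$ is the probability that the coordinates in $S$ are simultaneously near their targets at some time in $[2^s,2^{s+1})$. The series depends only on which coordinates of $z$ equal which neutral points, so there are finitely many series to test.

Put $\kappa=\sup\{m\in\mathbb N:\sum_nw(n)^{-m}=\infty\}\in\{1,2,\dots,\infty\}$.

**Corollary 2.** *Let $d\ge2$.*

1. *Almost every $d$-tuple is proximal and satisfies $\operatorname{sep}(x)=\max_{z\in\Omega_d}\min_{i\ne j}|z_i-z_j|$. In particular, the set of Li–Yorke $d$-tuples has measure $0$ or $1$.*
2. *$\Omega_d=[0,1]^d$ if and only if $d\le\kappa$.*
3. *If $P=\{p\}$, then $\Omega_d=\{z:\#\{i:z_i\ne p\}\le\kappa\}$. Hence typical $d$-tuples are Li–Yorke if and only if $\sum_nw(n)^{-(d-1)}=\infty$.*

**Corollary 3 (power laws).** *Suppose $|Tx-x|\asymp|x-p|^{1+\alpha_p}$ near each $p\in P$. Let $\alpha=\max_p\alpha_p$ and $D=\{p:\alpha_p=\alpha\}$. Then $\kappa=\lfloor\alpha/(\alpha-1)\rfloor$ if $\alpha>1$, and $\kappa=\infty$ otherwise. Moreover,*
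$$\Omega_d=\{z:\#\{i:z_i\notin D\}\le\kappa\},$$
*and typical $d$-tuples are Li–Yorke if and only if $d\le\kappa+|D|$.*

For $T_{\alpha,\alpha}$ the condition reads $(d-3)\alpha\le d-2$. For $T_\alpha$, and for $T_{\alpha,\beta}$ with $\alpha>\beta$, it reads $(d-2)\alpha\le d-1$. This proves all three predictions of [5].

Whenever the condition holds for one of these maps, $\Omega_d$ contains $(0,\frac1{d-1},\dots,1)$. Therefore
$$\operatorname{sep}(x)=\frac1{d-1}\quad\text{almost everywhere,}$$
which is the largest value possible in $[0,1]$. This strictly improves the constants in [5, Theorem B] for $d=2$ and for all $d\ge4$.

Fixed points of nearly equal strength produce further transitions.

**Corollary 4 (logarithmic corrections).** *Let $\alpha>1$ and $\theta=\alpha/(\alpha-1)$. Suppose that near each $p$ in a set $D\subset P$,*
$$|Tx-x|\asymp|x-p|^{1+\alpha}\,\big|\log|x-p|\big|^{\alpha c(p)},\qquad\text{where }\min_{p\in D}c(p)=0.$$
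*Suppose the other neutral points obey power laws with $\alpha_p<\alpha$. Put $c=\infty$ on $[0,1]\setminus D$, and arrange $c(z_1),\dots,c(z_d)$ as $c_1\le\dots\le c_d$. Then $\kappa=\lfloor\theta\rfloor$, and for $d>\kappa$ we have $z\in\Omega_d$ if and only if*
$$\begin{cases}c_1+\dots+c_{d-\kappa}\le1,&\theta\notin\mathbb N,\\ c_1+\dots+c_{d-\kappa}+\min\{1,\tfrac12c_{d-\kappa+1}\}\le1,&\theta\in\mathbb N.\end{cases}$$

For example, take $\alpha=2$ and three neutral points with logarithmic exponents $0,c,c$. Then typical quadruples are Li–Yorke exactly when $c\le2/3$.

**Methods and credit.** The proof is self-contained. Lemma 5 is of the classical type due to Thaler [13]. Lemmas 6 and 7 are order-of-magnitude substitutes for asymptotics known under regular variation [9, 12]. They use the standard differentiated renewal identity and a truncated-mean estimate as in Erickson [8]. Comparing a hitting probability with an effective conductance, as (1) does, is in the spirit of Lyons [11]. The Borel–Cantelli step is the second moment argument of Kochen and Stone [10].

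Constants in $\lesssim$ and $\asymp$ may depend on $T$, $d$, $z$ and the integer $\ell$ of Section 4. They never depend on times, scales, cylinders or variable Borel sets.

## 2. Estimates for one orbit

We discard the countably many points whose orbit meets $P$ or an endpoint of some $I_a$. Every other point has an itinerary $\xi_0\xi_1\dots$, defined by $T^nx\in I_{\xi_n}$.

For a word $v=v_0\dots v_n$, let $\psi_v=\psi_{v_0}\circ\dots\circ\psi_{v_n}$ and $[v]=\psi_v[0,1]$. We call $n$ the *depth* of this cylinder. Each $\psi_a$ strictly shortens every nondegenerate interval, so by compactness the lengths of cylinders tend to zero uniformly with the depth.

For $a\in\mathcal N$ the branch $T_a$ is increasing, so $I_a$ is a neighbourhood of $p_a$ in $[0,1]$. Since $t$ is decreasing, $w(2n+1)\le2w(n)$. We use this last fact without further comment.

A time $n\ge1$ is a *cut* of $x$ unless $\xi_{n-1}=\xi_n\in\mathcal N$. Time $0$ is always a cut. The cuts divide the itinerary into *blocks*, each of which is a single letter outside $\mathcal N$ or a maximal run of a letter in $\mathcal N$.

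A word of depth $n$, or its cylinder, is *good* if $n$ is a cut for it. Let $\tau(x)$ be the first positive cut, and put
$$Y=\{\tau=1\},\qquad d\mu=\tau\,d\lambda,\qquad u(n)=\lambda\{n\text{ is a cut}\}.$$

**Lemma 5.** *(a) For a good word $v$ of depth $n$ and a Borel set $E$,*
$$\lambda([v]\cap T^{-n-1}E)\asymp\lambda[v]\,\lambda(E),\qquad\lambda([v]\cap T^{-n}E)\asymp\lambda[v]\,\lambda(E\cap[v_n]).\tag{2}$$

*(b) Let $a\in\mathcal N$ and $b\ne a$. Let $\iota\in\{0,1\}$ lie on the same side of $p_a$ as $I_b$, and put $y_j=|\psi_a^j(\iota)-p_a|$. For $j\ge1$,*
$$\lambda[a^jb]\asymp y_j-y_{j+1}\asymp y_j/j,\qquad y_{2j}\asymp y_j.$$
*Consequently,*
$$t_a(2j)\asymp t_a(j),\qquad\lambda([a]\cap\{\tau=j\})\asymp t_a(j)/j,\qquad\mu\{\tau\le j\}\asymp w(j).\tag{3}$$

*Proof.* (a) Consider the maps $\psi_a$ with $a\notin\mathcal N$, and the maps $\psi_a^j|_J$ with $a\in\mathcal N$ and $j\ge1$, where $J$ is the closure of a component of $[0,1]\setminus I_a$. These *block maps* are uniform contractions.

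The logarithms of their absolute derivatives are uniformly Lipschitz. For $a\notin\mathcal N$ this follows directly from (H3). For $a\in\mathcal N$, the intervals $\psi_a^kJ$, $k\ge1$, have disjoint interiors, and $\operatorname{dist}(\cdot,P)$ varies by a bounded factor on each. Hence
$$\sum_{k\ge1}\lambda(\psi_a^kJ)\sup_{\psi_a^kJ}|T_a''|\lesssim\int_0^1\operatorname{dist}(x,P)^{\varepsilon-1}dx<\infty.$$
By the chain rule, this gives first $(\psi_a^k)'\asymp\lambda(\psi_a^kJ)$ on $J$, and then $|(\log(\psi_a^j)')'|\lesssim1$ on $J$.

For a good word $v$, the map $\psi_v$ is $\psi_{v_n}$ followed by block maps. Summing a geometric series shows that $\psi_v$ has uniformly bounded distortion, which gives (2).

(b) On the relevant side put $g(y)=|T_a(p_a\pm y)-p_a|-y$. Then $y_j-y_{j+1}=g(y_{j+1})$. Since $g'$ is nonnegative and bounded, $g\asymp g(y_{j+1})$ on $[y_{j+1},y_j]$. By (H4), for small $y$,
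$$-\Big(\frac y{g(y)}\Big)'=\frac{yg'(y)/g(y)-1}{g(y)}\asymp\frac1{g(y)}.$$
Integrating over the intervals $[y_{j+1},y_j]$ gives
$$y_j/g(y_j)\asymp j.\tag{4}$$
Thus $y_j-y_{j+1}\asymp y_j/j$, and this implies $y_{2j}\asymp y_j$. The distortion bound on $J$ gives $\lambda[a^jb]\asymp y_j-y_{j+1}$. Finally, $t_a(j)$ is the sum of the $y_j$ over the one or two sides of $p_a$, and (3) follows. ∎

**Lemma 6.** *For $k,n\ge0$ and Borel sets $E$,*
$$\lambda(\{k\text{ is a cut}\}\cap T^{-k}E)\asymp u(k)\lambda(E),\tag{5}$$
$$u(n)\asymp\frac1{w(n)},\qquad\sum_{k=0}^n\frac1{w(k)}\asymp\frac{n+1}{w(n)}.\tag{6}$$

*Proof.* By (2), $\lambda(T^{-1}E)\asymp\lambda(Y\cap T^{-1}E)\asymp\lambda(E)$. Since $u(n+1)=\lambda(T^{-n}Y)$, we get $u(n+1)\asymp u(n)$. Likewise $\lambda([b]\cap\{n\text{ is a cut}\})\asymp u(n)$ for every letter $b$.

The upper bound in (5) follows from (2), and the cases $k=0,1$ are clear. For $k\ge2$ the set in (5) equals $T^{-(k-1)}(Y\cap T^{-1}E)$. Intersect it with the good cylinders of depth $k-2$. By (2), its measure is $\gtrsim u(k-2)\lambda(E)$, which proves (5).

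Decompose according to the last cut $k\le n$. By (5), and since $\lambda\{\tau>j\}\asymp t(j)$,
$$(u*t)(n)=\sum_{k=0}^nu(k)t(n-k)\asymp1.$$
Put $U(n)=\sum_{k\le n}u(k)$. The inequalities
$$\sum_{j\le n}(u*t)(j)\le U(n)w(n)\le\sum_{j\le2n}(u*t)(j)$$
give $U(n)\asymp(n+1)/w(n)$.

If $n\ge1$ is a cut, the lengths of the blocks preceding it add up to $n$. Suppose $k+j+l=n$, with $j\ge1$ and $k,l\ge0$. By (5), (2) and the first paragraph, the probability that a block of length $j$ starts at $k$ and that $n$ is a cut is $\asymp u(k)\lambda\{\tau=j\}u(l)$. By (3), $j\lambda\{\tau=j\}\asymp t(j-1)$. Therefore
$$n\,u(n)\asymp(u*t*u)(n-1)\asymp U(n-1)\asymp n/w(n),$$
and (6) follows. ∎

**Lemma 7.** *Uniformly in $n\ge0$ and Borel sets $E$,*
$$\lambda(T^{-n}E)\asymp\frac1{w(n)}\int_E\min\{\tau,n+1\}\,d\lambda,\tag{7}$$
$$\mu(T^{-n}E)\asymp\mu(E).\tag{8}$$

*Proof.* Decomposing according to the last cut $n-k\le n$ gives
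$$\lambda(T^{-n}E)\asymp\sum_{k=0}^nu(n-k)\,\lambda(\{\tau>k\}\cap T^{-k}E).$$
If $E\subset[a]$ with $a\notin\mathcal N$, only $k=0$ contributes, and (7) holds.

By additivity, it remains to treat $E\subset[a^jb]$ with $a\in\mathcal N$, $b\ne a$ and $j\ge1$. On this set $\tau=j$. Put $\pi_j=y_j-y_{j+1}$. Since $\{\tau>k\}\cap T^{-k}E=\psi_a^kE$, Lemma 5 gives
$$\lambda(T^{-n}E)\asymp\lambda(E)\sum_{k=0}^nu(n-k)\frac{\pi_{j+k}}{\pi_j}.$$
If $j>n$, all the ratios are $\asymp1$, so the sum is $\asymp(n+1)/w(n)$. If $j\le n$, then:

* the terms $k<j$ contribute $\gtrsim j/w(n)$;
* the terms $k\le n/2$ contribute $\lesssim y_j/(\pi_jw(n))\asymp j/w(n)$;
* the terms $k>n/2$ contribute $\lesssim(j/n)U(n)\asymp j/w(n)$.

This proves (7).

For (8) we may assume $E\subset\{\tau\le L\}$, by monotone convergence. Then $T^{-n}E\subset\{\tau\le N\}$, where $N=L+n$. Two applications of (7) give
$$\mu(T^{-n}E)\asymp w(N)\,\lambda(T^{-N-n}E)\asymp\frac{w(N)}{w(N+n)}\mu(E)\asymp\mu(E).\qquad∎$$

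**Products.** Let $\lambda_S$ and $\mu_S$ be the product measures on $[0,1]^S$, and put
$$Q_r=\{x\in[0,1]^S:\tau(x_i)\le2^r\text{ for all }i\in S\}.$$
By (3), $\mu_S(Q_r)\asymp W_r^{|S|}$. Inequalities between measures pass to products, so (8) also holds for $\mu_S$.

A *good box* is a product $C$ of good cylinders with depths $e_i\ge1$. The density of $\mu_S$ is constant on $C$, so $\mu_S(\cdot\mid C)=\lambda_S(\cdot\mid C)$. By (2) and (7), for $n\ge\max_ie_i$ and Borel sets $E\subset[0,1]^S$,
$$\lambda_S(T^{-n}E\mid C)\lesssim\frac{\mu_S(E)}{\prod_iw(n-e_i)}.\tag{9}$$
Moreover, *(9) holds with $\asymp$ if $n>e_i$ and $\tau(x_i)\le4(n-e_i)$ on $E$ for every $i$.*

We will also use the following **stopping rule**. Suppose $E\subset Q_r$, and membership in $E$ depends only on the first letter and the value of $\tau$ of each coordinate. Consider the points whose first visit to $E$, from a prescribed time on, occurs at time $n$. They form a disjoint union of good boxes with depths in $(n,n+2^r]$. To see this, read each coordinate up to its first cut after $n$.

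## 3. The recursion

Fix $z$ and a set $S$ with $m=|S|\ge1$. Put
$$\phi(s)=2^sW_s^{-m},\qquad\rho(0)=1,\qquad\rho(s)=\sum_{i\in S}q_i(s)h_{S\setminus i}(s)\quad(s\ge1),$$
$$R(r,s)=\sum_{k=r}^s\phi(k),\qquad G(r,s)=\sum_{k=r}^s\frac{\rho(k)}{\phi(k)}.$$
Empty sums are zero.

**Lemma 8.** *We have*
$$\frac{h_S(s)}{\phi(s)}\asymp\max_{0\le r\le s}\min\Big\{\frac1{R(r,s)},G(r,s)\Big\}\asymp\min_{0\le r\le s}\Big(\frac1{R(r,s)}+G(r+1,s)\Big).\tag{10}$$
*Moreover,*
$$\frac{\phi(s)}{R(0,s)}\lesssim h_S(s)\le\phi(s)G(0,s),\qquad\rho(s)\lesssim h_S(s),\qquad h_S(s+1)\lesssim h_S(s).\tag{11}$$

*Proof.* The functions $\Psi_c(x)=x/(1+cx)$ are increasing on $[0,\infty)$. They satisfy $\Psi_c\circ\Psi_{c'}=\Psi_{c+c'}$ and $\Psi_c(x+y)\le\Psi_c(x)+y$. For $\gamma=h_S/\phi$, recursion (1) reads
$$\gamma(s)=\Psi_{\phi(s)}\big(\gamma(s-1)+\rho(s)/\phi(s)\big).$$
Induction on $s\ge r$ therefore gives
$$\Psi_{R(r,s)}\big(G(r,s)\big)\le\gamma(s)\le\frac1{R(r,s)}+G(r+1,s).$$
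The left side is at least $\frac12\min\{1/R(r,s),G(r,s)\}$.

Choose the largest $r\le s$ with $R(r,s)G(r,s)\ge1$. It exists because $r=0$ qualifies. For this $r$, both $1/R(r,s)$ and $G(r+1,s)$ are at most the maximum in (10). This proves (10). Taking $r=0$ in the last display gives the first part of (11).

Since $\rho\le m$ and $h_S\ge\Phi(\rho)$, we have $\rho\lesssim h_S$. Finally, $q_i(s+1)\le2q_i(s)$, so induction on $|S|$ gives $\rho(s+1)\lesssim\rho(s)$. Hence $h_S(s+1)\le2h_S(s)+\rho(s+1)\lesssim h_S(s)$. ∎

## 4. The hitting estimate

For $E\subset[0,1]^S$ write $\langle E\rangle_s=\bigcup_{0\le n<2^s}T^{-n}E$.

**Lemma 9.** *For $0\le r\le s$, we have $\mu_S(\langle Q_r\rangle_s)\asymp2^s/R(r,s)$.*

*Proof.* Let $N_L$ count the visits to $Q_r$ before time $L$. By (8), $\int N_L\,d\mu_S\asymp LW_r^m$.

Partition $\langle Q_r\rangle_s$ into good boxes by the stopping rule. On a box $C$ with first visit at time $n$, the two-sided form of (9) gives
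$$\lambda_S(T^{-n-j}Q_r\mid C)\asymp W_r^m/w(j)^m\qquad(j\ge2^{r+1}).$$
The times $n+j$ with $j<2^{r+1}$ contribute at most $2^{r+1}=2W_r^m\phi(r)$ visits. Hence the conditional mean on $C$ of $N_{2^s}$ is $\lesssim W_r^mR(r,s)$, and that of $N_{2^{s+3}}$ is $\gtrsim W_r^mR(r,s)$. Since $N_{2^s}$ vanishes off $\langle Q_r\rangle_s$, summing over the boxes proves both bounds. ∎

Fix an integer $\ell\ge0$ and define the targets
$$V_i=\begin{cases}\{\tau\le2^\ell\}\cup[a],&z_i=p_a,\\ \{\tau\le2^\ell\},&z_i\notin P.\end{cases}$$
Put $V_S=\prod_{i\in S}V_i$ and $H_S(s)=\langle V_S\cap Q_s\rangle_s$. Note that $Q_0\subset H_S(s)\subset Q_{s+1}$.

**Proposition 10.** *We have $\mu_S(H_S(s))\asymp W_s^{|S|}h_S(s)$.*

*Proof.* We use induction on $m=|S|$. For $S=\emptyset$ the space is a single point and both sides equal $1$. Let $m\ge1$. Both sides are positive and finite, so we may ignore finitely many $s$.

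**Upper bound.** Let $\ell<r\le s$. Then
$$H_S(s)\subset\langle Q_r\rangle_s\cup\bigcup_{k=r+1}^s\langle E_k\rangle_s,\qquad E_k=(V_S\cap Q_k)\setminus Q_{k-1}.$$
A point of $E_k$ has a coordinate $i$, with $z_i=p_a$ for some $a$, that lies in $M_{i,k}=[a]\cap\{2^{k-1}<\tau\le2^k\}$. Thus
$$\langle E_k\rangle_k\subset\bigcup_i\ \langle M_{i,k}\rangle_k\times H_{S\setminus i}(k).$$

Suppose $T^ny\in M_{i,k}$ with $n<2^k$. Round $n$ up to a multiple $n'$ of $2^{k-2}$. Then $T^{n'}y\in[a]\cap\{2^{k-2}<\tau\le2^k\}$, and there are at most five possible values of $n'$. By (8) and (3),
$$\mu(\langle M_{i,k}\rangle_k)\lesssim2^kt_a(2^k)=W_kq_i(k).$$
The induction hypothesis and (8) now give
$$\mu_S(\langle E_k\rangle_s)\lesssim2^{s-k}W_k^m\rho(k)=2^s\rho(k)/\phi(k).$$
Together with Lemma 9, this yields
$$\mu_S(H_S(s))\lesssim2^s\Big(\frac1{R(r,s)}+G(r+1,s)\Big).$$
The same bound holds for $r\le\ell<s$, because then $R(r,s)\lesssim R(\ell+1,s)$. Minimise over $r$ and apply (10).

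**Lower bound.** Fix $0\le r\le s$, and write $R=R(r,s)$ and $G=G(r,s)$. By (10) and the last part of (11), it suffices to prove
$$\mu_S(H_S(s+3))\gtrsim2^s\min\{1/R,G\}.\tag{12}$$
For $r=0$ this follows from Lemma 9, since $Q_0\subset V_S$. Assume now that $r\ge1$ and $G>0$.

For $r\le k\le s$ and $i\in S$ with $z_i=p_a$, put
$$L_{i,k}=Y\cap T^{-1}\big([a]\cap\{2^{k+2}<\tau\le2^{k+3}\}\big),\qquad F_{i,k}=L_{i,k}\times H_{S\setminus i}(k).$$
On $F_{i,k}$, coordinate $i$ starts a long block of $a$'s at time $1$. It therefore lies in $V_i\cap\{\tau\le2^{k+3}\}$ at all times $0\le j<2^k$. The other coordinates hit their targets together at one of these times. Hence $T^{-n}F_{i,k}\subset H_S(s+3)$ for $n<2^s$.

Set
$$\chi=\sum_{i,k}1_{F_{i,k}},\qquad N=\sum_{0\le n<2^s}\chi\circ T^n.$$
Then $\{N>0\}\subset H_S(s+3)$. Also $\chi\le m$, because for fixed $i$ the sets $L_{i,k}$ are disjoint.

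By (5) and (3), $\mu(L_{i,k})\asymp t_a(2^k)$. The induction hypothesis gives $\sum_i\mu_S(F_{i,k})\asymp\rho(k)/\phi(k)$. Thus
$$\int\chi\,d\mu_S\asymp G,\qquad\int N\,d\mu_S\asymp2^sG.$$

We claim that
$$\int_{F_{i,k}}N\,d\mu_S\lesssim(1+RG)\,\mu_S(F_{i,k}).\tag{13}$$
Put $K=2^k$. Partition $F_{i,k}$ into good boxes by reading coordinate $i$ up to the cut $e$ that ends its long block, and applying the stopping rule to $H_{S\setminus i}(k)$. Then $4K+1<e\le8K+1$, and all the other depths are less than $2K$.

Fix such a box. We bound the conditional mean of $N$ by dividing its terms $1_{F_{i',k'}}\circ T^n$ into four classes.

*(i) Terms with $n\ge e$.* By (9), the conditional mean of $\chi\circ T^n$ is $\lesssim G/(w(n-e)w(n)^{m-1})$. By (6), the times $e\le n\le2e$ contribute $\lesssim G\phi(k)\le GR$. The times $2e<n<2^s$ contribute $\lesssim G\sum_{K\le n<2^s}w(n)^{-m}\le GR$.

*(ii) Terms with $n=0$ or $n=e-1$.* These contribute at most $2m$.

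*(iii) Terms with $0<n<e-1$ and $k'\ge k$.* Each nonzero term marks the start, at time $n+1\le8K$, of a block of $x_{i'}$ of length greater than $4K$. That block determines $n$ and $k'$. Each coordinate has at most two such blocks, so the contribution is at most $2m$.

*(iv) Terms with $0<n<e-1$ and $k'<k$.* Here $\tau(T^nx_i)=e-n\ge2$, so a nonzero term must have $i'\ne i$. Since $H_{S\setminus i'}(k')\subset Q_{k'+1}$, it must also have $e-n\le2^{k'+1}\le K$. This leaves at most $2^{k'+1}$ values of $n$, all exceeding the depth of coordinate $i'$ by at least $K$. Applying (9) to coordinate $i'$ alone, the conditional probability that $T^nx_{i'}\in L_{i',k'}$ is $\lesssim t(2^{k'})/W_k$. The total contribution is
$$\lesssim\frac1{W_k}\sum_{k'<k}2^{k'}t(2^{k'})\lesssim1.$$

This proves (13). Since $N^2\le2\sum_{n<2^s}(\chi N)\circ T^n$, estimates (8) and (13) give $\int N^2d\mu_S\lesssim2^sG(1+RG)$. By Cauchy–Schwarz,
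$$\mu_S\{N>0\}\gtrsim\frac{2^sG}{1+RG},$$
which implies (12). ∎

## 5. Proof of Theorem 1

Fix $z$, take $S=[d]$, and write $h=h_S$ and $V=V_S$.

**Step 1. If $\sum_sh(s)<\infty$, then some neighbourhood of $z$ is almost surely visited only finitely often.**

As $\ell\to\infty$, the sets $\{\tau>2^\ell\}$ shrink to $P$. We can therefore choose $\ell$ so that $V$ contains a neighbourhood of $z$, apart from discarded points.

Suppose that $T^nx\in V$ with $2^s\le n<2^{s+1}$ and $s>\ell$. Let $J=\{i:\tau(T^nx_i)>2^s\}$.

The coordinates outside $J$ form a point of $T^{-2^s}H_{S\setminus J}(s)$. By (7) and Proposition 10, this set has Lebesgue measure $\lesssim h_{S\setminus J}(s)$.

For $i\in J$ we must have $z_i=p_a$ for some $a$. Rounding $n$ up to a multiple of $2^{s-1}$ shows that $T^{n'}x_i\in[a^{2^{s-1}}]$ for some $n'\in\{2^s,\,3\cdot2^{s-1},\,2^{s+1}\}$. By (7), this condition on $x_i$ has probability $\lesssim q_i(s)$.

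Independence of the coordinates and repeated use of $\rho\lesssim h$ from (11) give
$$\lambda_d\{x:T^nx\in V\text{ for some }n\in[2^s,2^{s+1})\}\lesssim\sum_{J\subset S}h_{S\setminus J}(s)\prod_{i\in J}q_i(s)\lesssim h(s).$$
The Borel–Cantelli lemma completes this step.

**Step 2. If $\sum_sh(s)=\infty$ and $\ell=0$, then $V$ is almost surely visited infinitely often.**

Put $Z_s=T^{-2^s}H_S(s)$. Since $H_S(s)\subset Q_{s+1}$, the two-sided form of (9) and Proposition 10 give
$$\lambda_d(Z_s\mid C)\asymp h(s)\tag{14}$$
for every good box $C$ whose depths are at most $2^{s-1}$.

Fix a good box $C$, and let $s_0$ be large enough that (14) applies for $s\ge s_0$. By the stopping rule, $Z_s\cap C$ is a disjoint union of good boxes with depths less than $2^{s+2}$. Applying (14) to these boxes gives
$$\lambda_d(Z_s\cap Z_{s'}\mid C)\lesssim h(s)h(s')\qquad(s\ge s_0,\ s'\ge s+3).$$

Put $\Sigma=\sum_{s=s_0}^{s_1}h(s)$. Conditionally on $C$, the variable $\sum_{s=s_0}^{s_1}1_{Z_s}$ has mean $\asymp\Sigma$ and second moment $\lesssim\Sigma+\Sigma^2$. Apply Cauchy–Schwarz, let $s_1\to\infty$, and then let $s_0\to\infty$. For $Z=\limsup_sZ_s$ we obtain
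$$\lambda_d(Z\mid C)\ge\delta,$$
where $\delta>0$ does not depend on $C$.

Every product of cylinders is, up to a null set, a disjoint union of good boxes. So the same inequality holds for all products of cylinders. These generate the Borel σ-algebra, and martingale convergence gives $1_Z\ge\delta$ almost everywhere. Thus $\lambda_d(Z)=1$.

**Step 3. If $\sum_sh(s)=\infty$, then every neighbourhood $O=\prod_iO_i$ of $z$ is almost surely visited infinitely often.**

Keep $\ell=0$. Let $\mathcal F_n$ be generated by the letters at times $0,\dots,n+1$ of all coordinates. The event $\{T^nx\in V\}$ belongs to $\mathcal F_n$. On this event there are two cases for each $i$.

* If $T^nx_i\in Y$, the known word of $x_i$ is good. By (2), the conditional probability that $T^{n+2}x_i\in O_i$ is $\gtrsim\lambda(O_i)$.
* Otherwise $z_i=p_a$, and the known word ends with a run $a^j$ that starts at a cut. Fix $L$ with $[a^L]\subset O_i$. By (2), the conditional probability that $L$ further letters $a$ follow is $\asymp t_a(j+L)/t_a(j)$. By (3), this is bounded below independently of $j$.

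Hence $\lambda_d(T^{-n-2}O\mid\mathcal F_n)\ge\delta_O>0$ on $\{T^nx\in V\}$, with $\delta_O$ independent of $n$.

Fix $n_0$. By Step 2, the conditional probability given $\mathcal F_n$ of visiting $O$ after time $n_0$ is almost surely at least $\delta_O$ for infinitely many $n$. By Lévy's zero–one law, such a visit occurs almost surely. Since $n_0$ is arbitrary, Step 3 follows.

**Conclusion.** Take a countable base of open subsets of $[0,1]^d$. By Step 3, almost every orbit visits infinitely often each basic set that meets $\Omega_d$. By Step 1, the complement of $\Omega_d$ is covered by basic sets that almost every orbit visits only finitely often. Therefore $\omega(x)=\Omega_d$ almost everywhere. ∎

## 6. Proofs of the corollaries

By Theorem 1 and compactness, $\Omega_d$ is closed, and its projection onto any $m$ coordinates equals $\Omega_m$.

**Proof of Corollary 2.** *Part 1.* Divide $[0,1]$ into $K$ equal intervals. For each $n$, the points $T^nx_i$ are independent and identically distributed. They therefore all lie in the same interval with probability at least $K^{1-d}$. So with positive probability this happens infinitely often, and $\Omega_d$ contains a point whose coordinates are within $1/K$ of each other. Letting $K\to\infty$ shows that $\Omega_d$ meets the diagonal, which gives proximality. The formula for $\operatorname{sep}$ follows from $\omega(x)=\Omega_d$.

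*Part 2.* For $S=[d]$, Cauchy condensation shows that $\sum_s\phi(s)=\infty$ exactly when $d\le\kappa$. In that case $\sum_s\phi(s)/R(0,s)=\infty$ by the Abel–Dini theorem, so (11) gives $\Omega_d=[0,1]^d$. If $d>\kappa$ and no coordinate of $z$ lies in $P$, then (11) gives $h_S(s)\le\phi(s)/\phi(0)$, so $z\notin\Omega_d$.

*Part 3.* We may assume $d>\kappa$. By projection and the proof of Part 2, no point of $\Omega_d$ has $\kappa+1$ coordinates different from $p$. On the other hand, $\Omega_\kappa=[0,1]^\kappa$. So any $\kappa$ prescribed coordinates different from $p$ extend to a point of $\Omega_d$, whose other coordinates must then equal $p$. Taking the closure finishes the proof. ∎

**Proof of Corollary 4.** By (4), $t_a(n)\asymp n^{-1/\alpha}(\log n)^{-c(p_a)}$ for $p_a\in D$, while the other $t_a$ decay like larger powers of $1/n$. Thus
$$w(n)\asymp n^{1/\theta},\qquad\kappa=\lfloor\theta\rfloor,\qquad\phi(s)\asymp2^{s(1-|S|/\theta)}.$$

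Say that a sequence has *exponent* $c<\infty$ if it is $\asymp s^{-c}$, and exponent $\infty$ if it is bounded by a geometrically decaying sequence. Then $q_i$ has exponent $c(z_i)$. We compute the exponent $\eta_S$ of $h_S$ by induction on $|S|$, starting from $\eta_\emptyset=0$.

*Case $|S|<\theta$.* Here $\phi$ grows geometrically, so (11) gives $\eta_S=0$.

*Case $|S|=\theta$.* Here $\phi\asymp1$, and $\rho$ has exponent $c=\min_{i\in S}c(z_i)$. Put $\sigma=\min\{1,c/2\}$ and $L=\lceil s^\sigma/2\rceil$. Taking $r=s-L+1$ in (10) gives
$$h_S(s)\lesssim L^{-1}+Ls^{-2\sigma}\lesssim s^{-\sigma}.$$
If $c\le2$, the same $r$ gives $h_S(s)\gtrsim\min\{L^{-1},Ls^{-c}\}\asymp s^{-\sigma}$. If $c>2$, then (11) gives $h_S(s)\gtrsim1/s$. Hence $\eta_S=\min\{1,c/2\}$.

*Case $|S|>\theta$.* By (11),
$$\rho(s)\lesssim h_S(s)\lesssim\sum_{k\le s}2^{-(|S|/\theta-1)(s-k)}\rho(k).$$
So $h_S$ has the same exponent as $\rho$, that is, $\eta_S=\min_{i\in S}\big(c(z_i)+\eta_{S\setminus i}\big)$.

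For $d>\kappa$ it follows that
$$\eta_{[d]}=\min_{|S|=\kappa}\Big(\eta_S+\sum_{i\notin S}c(z_i)\Big).$$
The minimum is attained when $S$ indexes the $\kappa$ largest values of $c(z_i)$. This is clear if $\theta\notin\mathbb N$. If $\theta\in\mathbb N$, it follows from the inequality
$$c'+\min\{1,c/2\}\ge c+\min\{1,c'/2\}\qquad(c\le c').$$
Finally, $\sum_sh_{[d]}(s)=\infty$ exactly when $\eta_{[d]}\le1$. ∎

**Proof of Corollary 3.** If $\alpha\le1$, then (4) gives $w(n)=O(\log n)$. Hence $\kappa=\infty$ and Corollary 2 applies.

If $\alpha>1$, then $\kappa=\lfloor\alpha/(\alpha-1)\rfloor$, and the case $d\le\kappa$ is again covered by Corollary 2. For $d>\kappa$, apply Corollary 4 with $c=0$ on $D$. Both forms of its criterion then say that at least $d-\kappa$ coordinates lie in $D$.

A point of $\Omega_d$ with pairwise distinct coordinates therefore exists exactly when $d\le\kappa+|D|$. Part 1 of Corollary 2 completes the proof. ∎

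## References

1. J. Aaronson, H. Nakada, *On multiple recurrence and other properties of "nice" infinite measure preserving transformations*, arXiv:1501.02719.
2. J. Aaronson, M. Thaler, R. Zweimüller, *Occupation times of sets of infinite measure for ergodic transformations*, arXiv:math/0406580.
3. K. S. Alexander, Q. Berger, *Local asymptotics for the first intersection of two independent renewals*, arXiv:1603.05531.
4. H. Bruin, V. Jiménez López, *On the Lebesgue measure of Li-Yorke pairs for interval maps*, arXiv:0911.1869.
5. H. Bruin, P. Oprocha, *On "observable" Li-Yorke tuples for interval maps*, arXiv:1406.5833.
6. D. Coates, I. Melbourne, A. Talebi, *Natural measures and statistical properties of non-statistical maps with multiple neutral fixed points*, arXiv:2407.07286.
7. D. Coates, T. I. Schindler, *Almost sure behaviour of empirical measures for intermittent maps whose return time distribution is 1-regularly varying*, arXiv:2611.15955.
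8. K. B. Erickson, *The strong law of large numbers when the mean is undefined*, Trans. Amer. Math. Soc. 185 (1973).
9. S. Gouëzel, *Correlation asymptotics from large deviations in dynamical systems with infinite measure*, Colloq. Math. 125 (2011).
10. S. Kochen, C. Stone, *A note on the Borel–Cantelli lemma*, Illinois J. Math. 8 (1964).
11. R. Lyons, *Random walks, capacity and percolation on trees*, Ann. Probab. 20 (1992).
12. I. Melbourne, D. Terhesiu, *Operator renewal theory and mixing rates for dynamical systems with infinite measure*, Invent. Math. 189 (2012).
13. M. Thaler, *Estimates of the invariant densities of endomorphisms with indifferent fixed points*, Israel J. Math. 37 (1980).
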